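# Edge Augmentation Without Bounded Crossing Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $\mathcal F$-augmentation problem one buys a cheapest set of edges that covers every cut in a family $\mathcal F$. Bansal showed that on pliable families the primal-dual algorithm of Williamson et al. has ratio $3+\rho$, where the crossing density $\rho$ can be linear in the number $n$ of vertices.

We remove the dependence on $\rho$ by giving a $(2\ln n+1)$-approximation algorithm for every pliable family. We also exhibit an $\Omega(\log n)$ integrality gap, so the worst-case gap for pliable families is $\Theta(\log n)$. A new algorithm is necessary, because we show that $3+\rho$ is tight for the classical one.

For the family of small cuts of a graph we obtain ratio $9/2$. This improves on Bansal's ratio $6$ and on the current record $4.542$ of Nutov and Koren. No cost-independent choice of dual growth rates achieves a smaller ratio.

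## 1 Introduction

Many network design algorithms raise connectivity in stages, and each stage is an instance of the following problem. We write $\delta(S)$ for the set of edges with exactly one end in $S$, and we say that these edges *cover* $S$.

**Problem 1 ($\mathcal F$-augmentation).**
*Input:* A graph $(V,E)$ on $n$ vertices, costs $c_e\ge0$, and a family $\mathcal F\subseteq 2^V\setminus\{\emptyset,V\}$.
*Output:* A cheapest subset of $E$ that covers every member of $\mathcal F$.

For $D\subseteq E$, let $\mathcal F_D$ consist of the members not covered by $D$. These are the *violated* sets. The inclusion-wise minimal ones form the family $\mathcal C_D$ of *active* sets. As usual, we assume that the instance is feasible and that an oracle returns $\mathcal C_D$ for any $D$.

Williamson, Goemans, Mihail and Vazirani (WGMV) [16] gave a primal-dual 2-approximation for uncrossable families. Bansal, Cheriyan, Grout and Ibrahimpur (BCGI) [2] introduced a wider class.

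**Definition 1 (Pliable Family).** A family $\mathcal F$ is *pliable* if, for all $A,B\in\mathcal F$, it contains at least two of $A\cap B$, $A\cup B$, $A\setminus B$, $B\setminus A$.

Bansal [1] gave the first guarantee for the whole class, in terms of the following parameter. Two sets $A,B$ *cross* if $A\cap B$, $A\setminus B$, $B\setminus A$ and $V\setminus(A\cup B)$ are all non-empty.

**Definition 2 (Crossing Density).** The *crossing density* of $\mathcal F$ is the least $\rho$ such that, for every $D\subseteq E$ and every laminar $\mathcal L\subseteq\mathcal F_D$, at most $\rho|\mathcal C_D|$ pairs in $\mathcal L\times\mathcal C_D$ cross.

The main theorem of [1] states that the WGMV algorithm has ratio $3+\rho$ on pliable families. Without a bound on $\rho$, this gives only $O(n)$.

### 1.1 Results, Techniques and Comparison with Earlier Work

#### General Pliable Families

Let $\nu\le n$ be the number of minimal members of $\mathcal F$, and let $H_\nu=1+\frac12+\dots+\frac1\nu$. Let $\mathrm{LP}$ be the optimum of the cut relaxation given in Section 2.

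**Theorem 1.** *For every pliable family, a cover of cost at most $(2H_\nu-1)\,\mathrm{LP}\le(2\ln\nu+1)\,\mathrm{LP}$ can be found in polynomial time.*

To our knowledge, this is the first sublinear ratio for all pliable families. The algorithm grows a dual solution only until the number of active sets drops. It then buys a few of the tight edges and discards the dual. Each round therefore needs to reason only about sets that contain a single active set, and these can be uncrossed.

The logarithm is the right order for this relaxation, and a constant ratio is unlikely by any method.

**Theorem 2.** *There are arbitrarily large pliable instances with integrality gap at least $\max\{\frac12\log_2\nu,\frac14\log_2 n\}$. Moreover, pliable families admit no $o(\log\log n)$-approximation unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log\log n)})$.*

In [1], the worst-case ratio of the WGMV algorithm was located between $\Omega(\sqrt\rho)$ and $3+\rho$. We show that the upper bound is the true value.

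**Theorem 3.** *For every odd integer $\rho\ge1$ and every $\varepsilon>0$, there is a pliable instance of crossing density at most $\rho$ on which the WGMV algorithm pays at least $3+\rho-\varepsilon$ times the optimum. Its ratio on pliable families can be $\Omega(n)$.*

#### Small Cut Augmentation

**Problem 2 (Small Cut Augmentation).** This is Problem 1 with $\mathcal F=\{\emptyset\ne S\subsetneq V:d(S)<k\}$, where $d$ is the cut function of a given capacitated graph on $V$ and $k$ is a threshold.

The ratio for this problem was lowered from 16 [2] to 10 [10], then to 6 [1], and then to 5 [15]. The last bound is tight for the WGMV algorithm [12]. Nutov and Koren [13] obtained $(3+\sqrt{37})/2\approx4.542$ by raising different active sets at different rates. They left open whether a finer choice of rates does better. We determine the limit of this method for small cuts.

**Theorem 4.** *For Small Cut Augmentation, a cover of cost at most $\frac92\,\mathrm{LP}$ can be found in polynomial time.*

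**Theorem 5.** *Fix any rule that assigns positive rates to the active sets as a function of the family of violated sets. The resulting primal-dual algorithm has worst-case ratio at least $9/2$ for Small Cut Augmentation.*

The multi-rate framework, the digraph on active sets, and its decomposition into stars come from [13]. Our new ingredient is to *double* the rate of each active set that no violated set splits. A Gomory–Hu tree shows that there are enough of these sets to pay for the branching caused by the other active sets.

| Problem | Previous | This paper |
|---|---|---|
| Pliable families, ratio | $3+\rho$ [1] | $\min\{3+\rho,\ 2H_\nu-1\}$ |
| Pliable families, worst integrality gap | $O(n)$ [1] | $\Theta(\log n)$ |
| WGMV algorithm, lower bound | $\Omega(\sqrt\rho)$ [1,2] | $3+\rho$ for odd $\rho$ |
| Small Cut Augmentation | $4.542$ [13] | $9/2$ |

Two natural questions remain unresolved. We do not know whether pliable families admit ratio $O(\log(2+\rho))$, or whether small cuts admit ratio 2.

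### 1.2 Related Work

The harmonic analysis behind Theorem 1 follows Klein and Ravi [8]. Nutov [9] extended their method to uncrossable families, using the lattice of sets that contain a single active set. Nutov and Vaknin [14] obtain logarithmic ratios for disjointness-compliable families, which form a different class.

Appendix A shows that pliable families capture Priority Steiner Tree. Thus Theorem 1 generalizes the logarithmic ratio of Charikar, Naor and Schieber [4] for that problem. The hardness in Theorem 2 is inherited from Chuzhoy, Gupta, Naor and Sinha [5]. Our gap instance uses their idea of reusing pieces of one path at several priorities.

Constant ratios for pliable families with the additional property $\gamma$ appear in [1,2,10,11]. Algorithms for small cuts are used as subroutines for capacitated and flexible connectivity [2,3]. Danciu and Ibrahimpur [6] use non-uniform rates for 2-edge-connected spanning subgraphs.

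## 2 Preliminaries

The cut relaxation and its dual are

$$
\min\Big\{\sum_e c_ex_e:\ x(\delta(S))\ge1\ \ \forall S\in\mathcal F,\ x\ge0\Big\},
\qquad
\max\Big\{\sum_{S\in\mathcal F}y_S:\ \sum_{S:\,e\in\delta(S)}y_S\le c_e\ \ \forall e\in E,\ y\ge0\Big\}.
$$

An edge that covers one of $A\cap B$, $A\cup B$, $A\setminus B$, $B\setminus A$ also covers $A$ or $B$. Hence $\mathcal F_D$ is pliable whenever $\mathcal F$ is. Distinct active sets are disjoint, since otherwise their intersection or one of their differences would be a smaller violated set. It follows that $\nu(D):=|\mathcal C_D|$ is the maximum number of pairwise disjoint violated sets. In particular, $\nu(D)$ cannot increase when $D$ grows.

The *multi-rate primal-dual algorithm* starts from $D=\emptyset$ and $y=0$. In each iteration it chooses rates $r_C>0$ for $C\in\mathcal C_D$. It raises each $y_C$ at rate $r_C$ until an edge covering an active set is tight, and adds that edge to $D$. Once $D$ is feasible, it scans the edges in reverse order and deletes those that are redundant. The WGMV algorithm is the case of equal rates.

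We write $\delta_I(S)=\delta(S)\cap I$.

**Lemma 1 ([13,16]).** *Suppose that in every iteration, every inclusion-wise minimal cover $I$ of $\mathcal F_D$ satisfies*

$$\sum_{C\in\mathcal C_D}r_C|\delta_I(C)|\le\alpha\sum_{C\in\mathcal C_D}r_C.\tag{1}$$

*Then the output $F$ costs at most $\alpha\,\mathrm{LP}$.*

*Proof.* Because deletion proceeds in reverse order, $F\setminus D$ is a minimal cover of $\mathcal F_D$. All edges of $F$ are tight, so $c(F)=\sum_Sy_S|\delta_F(S)|$. By (1), in each iteration this sum grows at most $\alpha$ times as fast as $\sum_Sy_S$. ∎

**Lemma 2 ([2]; see also [11]).** *If $I$ is a minimal cover of a pliable family, then the family contains a laminar subfamily $\{S_e:e\in I\}$ of witness sets, with $\delta_I(S_e)=\{e\}$.*

## 3 General Pliable Families

In this section we prove Theorem 1. The main step is to lower the number of active sets cheaply.

**Lemma 3.** *Let $m=\nu(D)\ge1$. In polynomial time one can find $P\subseteq E$ with $\nu(D\cup P)<m$ and $c(P)\le2\,\mathrm{LP}/m$. If $m=1$, then $c(P)\le\mathrm{LP}$.*

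*Proof.* Write $\mathcal C_D=\{C_1,\dots,C_m\}$. Call $S\in\mathcal F_D$ an *$i$-set* if $C_i$ is the only one of these sets contained in $S$. If $A$ and $B$ are $i$-sets, then neither of their differences contains an active set. So pliability gives

$$A\cap B\text{ is an $i$-set, and }A\cup B\in\mathcal F_D.\tag{2}$$

Thus, if some $i$-set contains a vertex $v$, there is a unique minimal such set $R_i(v)$.

We run a dual growth process with a clock $\theta$. It maintains an edge set $J$, vertex sets $K_1,\dots,K_m$, and an edge set $P(v)\subseteq J$ for each $v\in\bigcup_iK_i$. The invariants are as follows.

- **(a)** The $K_i$ are the active sets for $D\cup J$, and $C_i\subseteq K_i$. Each edge of $J$ has both ends in one $K_i$.
- **(b)** The dual $y$ is feasible and has value $m\theta$. Each set in its support lies inside one $K_i$. For $v\in\bigcup_iK_i$ we have $\sum_{S\ni v}y_S=\theta-c(P(v))$.
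- **(c)** If $v\in K_i$, then every $i$-set not covered by $P(v)$ contains $v$.

Initially $\theta=0$, $y=0$, $K_i=C_i$, and all the edge sets are empty. Raise $\theta$ and every $y_{K_i}$ at unit rate until some edge $e=uv$ with $u\in K_i$ and $v\notin K_i$ is tight.

*Suppose that $\nu(D\cup J\cup\{e\})=m$.* The new active sets can be numbered so that $K'_j\supseteq K_j$ for all $j$. Since $K_i'$ contains $u$, it contains $v$. Hence $v$ lies in no $K_j$, and $K'_j=K_j$ for $j\ne i$.

The set $K'_i$ is an $i$-set, so it contains $R_i(v)$. By (2) and (a), the set $K_i\cup R_i(v)$ is still violated. Therefore $K_i'=K_i\cup R_i(v)$.

Add $e$ to $J$, set $P(w)=P(u)\cup\{e\}$ for all $w\in K'_i\setminus K_i$, and replace $K_i$ by $K_i'$. Invariant (a) is clear. Tightness of $e$ gives $c(P(w))=\theta$, so (b) holds. An $i$-set not covered by $P(w)$ contains $u$, hence $v$, hence all of $R_i(v)$. So (c) holds as well, and we continue the process.

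*Suppose that $\nu(D\cup J\cup\{e\})<m$.* This happens within $n$ steps, because every other step enlarges some $K_i$. There are three cases.

*Case 1: $v\in K_j$ for some $j\ne i$.* Take $P=P(u)\cup\{e\}\cup P(v)$. By (b) and tightness, $c(P)=2\theta$.

*Case 2: $v$ lies in no $K_j$ and in no $i$-set.* Take $P=P(u)\cup\{e\}$, which costs $\theta$.

*Case 3: $v$ lies in no $K_j$, but $R_i(v)$ exists.* Then $R_i(v)$ contains a vertex $w\in K_j$ for some $j\neq i$. Otherwise $K_i\cup R_i(v)$ and the remaining $K_j$ would be $m$ disjoint sets violated by $D\cup J\cup\{e\}$. Take $P=P(u)\cup\{e\}\cup P(w)$. Since (b) gives $c(P(w))\le\theta$, we have $c(P)\le2\theta$.

Assume that $\nu(D\cup P)=m$. Then the active sets for $D\cup P$ are disjoint sets $Z_1,\dots,Z_m$, where $Z_l$ is an $l$-set. By (c), $Z_i$ contains $u$, and hence $v$. This is impossible in Case 2. In Case 1, invariant (c) gives $v\in Z_i\cap Z_j$, and in Case 3 it gives $w\in Z_i\cap Z_j$. Both contradict disjointness, so $\nu(D\cup P)<m$.

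Weak duality gives $m\theta\le\mathrm{LP}$. When $m=1$, only Case 2 can occur.

The algorithm never needs to compute $R_i(v)$. It uses the oracle to test $P(u)\cup\{e\}$ and all sets $P(u)\cup\{e\}\cup P(w)$, and returns the cheapest one that lowers $\nu$. ∎

### 3.1 Proof of Theorem 1

Start with $D=\emptyset$, and repeatedly add the set $P$ from Lemma 3 until no violated set remains. Each value $m\in\{1,\dots,\nu\}$ occurs at most once. The total cost is therefore at most

$$\Big(1+\sum_{m=2}^\nu\frac2m\Big)\mathrm{LP}=(2H_\nu-1)\,\mathrm{LP}.\qquad∎$$

## 4 Small Cut Augmentation

In this section we prove Theorem 4. Adding the edges of $D$ to the capacitated graph, each with capacity $k$, shows that $\mathcal F_D$ is again a family of small cuts. So we fix a non-empty family $\mathcal F$ of small cuts, with active sets $\mathcal C$. We will choose rates that satisfy (1) with $\alpha=9/2$.

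The family $\mathcal F$ is pliable and closed under complements. Posimodularity of $d$ also gives

$$A,B\in\mathcal F,\quad A\setminus B\ne\emptyset,\quad B\setminus A\ne\emptyset\quad\Longrightarrow\quad A\setminus B\in\mathcal F\ \text{ or }\ B\setminus A\in\mathcal F.\tag{3}$$

A set $S$ *splits* $C$ if both $C\cap S$ and $C\setminus S$ are non-empty. The next facts are known [1,15], and we include their short proofs.

**Lemma 4.**

1. *A member of $\mathcal F$ splits at most one active set.*
2. *If pairwise disjoint members $S_1,\dots,S_j$ all split an active set $C$, then $V\setminus(C\cup S_1\cup\dots\cup S_j)$ is empty or lies in $\mathcal F$.*

*Proof.* For part 2, let $R_i=V\setminus(C\cup S_1\cup\dots\cup S_i)$, so that $R_0\in\mathcal F$. The two differences of $R_{i-1}$ and $S_i$ are $R_i$ and $S_i\cap C$. The latter is non-empty and is not in $\mathcal F$. The claim follows from (3) by induction.

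For part 1, suppose that $S$ splits $C$ and $C'$. The complement of $S$ is a member, so it is not a proper subset of $C$ or of $C'$. Part 2 and complementation then give $S\cup C,\ S\cup C'\in\mathcal F$. Their differences are $C\setminus S$ and $C'\setminus S$, which contradicts (3). ∎

### 4.1 The Rates

Call an active set *solid* if no member of $\mathcal F$ splits it. Let $\nu_0$ be the number of solid sets.

Following [13], we define a digraph on the non-solid active sets. It has an arc $K\to C$ if some $S\in\mathcal F$ contains $K$, splits $C$, and meets no other active set.

**Claim 1.** *Every out-degree is at most one, and there is no cycle of length two.*

*Proof.* Let $S$ and $S'$ certify two distinct arcs with the same tail, or two opposite arcs. In either case, both $S\setminus S'$ and $S'\setminus S$ are non-empty, and neither contains an active set. This contradicts (3). ∎

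We partition the digraph into groups. While some ungrouped $K$ has no ungrouped in-neighbour, proceed as follows.

- If $K$ has no outgoing arc, make it a singleton group.
- If $K\to C$ and $C$ is ungrouped, create a star with centre $C$ and leaf $K$.
- If $K\to C$ and $C$ is already grouped, then $C$ is a centre, because it was grouped while it had the ungrouped in-neighbour $K$. Add $K$ to its star.

Any remaining sets form disjoint directed cycles, and we make each cycle a group. (It is shown in [13] that there are no cycles, but we do not need this.) Now set

$$
r_C=\begin{cases}2&\text{if $C$ is solid,}\\ 2/3&\text{if $C$ is the centre of a star with at least two leaves,}\\ 1&\text{otherwise.}\end{cases}
$$

These rates can be computed in polynomial time. The active sets are computable [2]. A set $C$ is solid exactly when every two of its vertices have minimum cut at least $k$. To test whether $K\to C$, try all pairs $a,b\in C$, and compute a minimum cut separating $K\cup\{a\}$ from $b$ and all active sets other than $K$ and $C$.

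### 4.2 Counting Solid Sets

For a non-solid active set $C$, let $\beta(C)$ be the maximum number of pairwise disjoint members that split $C$. A splitting member and its complement show that $\beta(C)\ge2$. Let $s$ be the number of sets of rate $2/3$ that have an outgoing arc.

**Lemma 5.** *We have $\sum_{C\text{ non-solid}}(\beta(C)-2)\le\nu_0$ and $s\le3\nu_0$.*

*Proof.* Let $\Gamma$ be a Gomory–Hu tree [7]. This is a tree on $V$ such that, for each edge $xy$, the component $W$ of $\Gamma-xy$ containing $x$ is a minimum $x$–$y$ cut. For such an edge,

$$S\in\mathcal F,\quad y\notin S,\quad S\cap W\ne\emptyset\quad\Longrightarrow\quad S\cap W\in\mathcal F.\tag{4}$$

Indeed, $S\cup W$ separates $x$ from $y$, so $d(S\cup W)\ge d(W)$. Submodularity then gives $d(S\cap W)\le d(S)<k$. We draw three consequences.

*(i) Each active set $C$ induces a subtree of $\Gamma$.* If a tree edge separates two vertices of $C$, then (4) and the minimality of $C$ force both of its ends into $C$.

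*(ii) Each member $S$ that splits $C$ contains a vertex outside $C$ that is adjacent to $C$ in $\Gamma$.* Otherwise, (4) lets us remove the components of $\Gamma-C$ from $S$ one at a time. This would give $S\cap C\in\mathcal F$.

*(iii) If $K\to C$, then the tree path between $C$ and $K$ meets no other active set.* Let $S$ certify the arc, and let $xy$ be an edge of the path, with $x$ nearer to $C$. Then $S\cap W$ is non-empty and contains no active set. So (4) gives $y\in S$, and $S$ meets no third active set.

Obtain a tree $\Gamma^*$ by contracting each active set, and also each tree edge whose cut has capacity at least $k$. An edge of the latter kind cannot leave an active set. Hence each active set is exactly one node of $\Gamma^*$.

By (ii), a non-solid set $C$ has degree at least $\beta(C)\ge2$ in $\Gamma^*$. The vertex set of a leaf of $\Gamma^*$ is a small cut. It therefore contains an active set, so it equals that set, and that set must be solid. Thus

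$$\sum_{v\in\Gamma^*}\max\{\deg v-2,0\}=\#\text{leaves}-2\le\nu_0.\tag{5}$$

This proves the first inequality.

Next, delete the active nodes from $\Gamma^*$. For a remaining component $Z$, let $q_Z$ be the number of adjacent active nodes. Then $\sum_{v\in Z}(\deg v-2)=q_Z-2$.

By Claim 1, a set $C$ counted by $s$ is joined by arcs to three distinct active sets. Consider the three paths given by (iii). Either $\deg C\ge3$, or two of these paths start with the same edge. In the latter case, $C$ is adjacent to a component $Z$ with $q_Z\ge3$. Such a component is adjacent to only $q_Z\le3(q_Z-2)$ active nodes. Hence $s$ is at most three times the left side of (5). ∎

### 4.3 Witness Sets and Token Distribution

Fix a minimal cover $I$ of $\mathcal F$. Give each edge $e$ the weight $w(e)=\sum_{C\in\mathcal C:\,e\in\delta(C)}r_C$. Then $w(I)$ is the left side of (1).

Let $T$ be the tree representing $V$ together with the witness sets from Lemma 2. For a node $u$, let $V_u$ consist of the vertices in its set but in none of its children. The sets $V_u$ partition $V$.

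Each $e\in I$ covers only its own witness set. So $e$ joins $V_u$ to $V_v$, where $uv$ is the corresponding tree edge, and we identify $e$ with $uv$. Both sides of each tree edge are members of $\mathcal F$. In particular, if $u$ has degree one, then $V_u$ contains an active set.

For $C\in\mathcal C$, let $T_C$ be the smallest subtree containing all nodes $u$ with $V_u\cap C\ne\emptyset$. By Lemma 4(1), these subtrees are edge-disjoint. Call $C$ a *host* if $T_C$ has an edge, and in that case let $\ell_C$ be the number of leaves of $T_C$. A host is not solid. The leaf edges of $T_C$ define pairwise disjoint members that split $C$, so

$$\ell_C\le\beta(C).\tag{6}$$

**Lemma 6.** *There is a family $\mathcal X$ of non-solid non-hosts, each with an arc to a host of rate $1$, such that*

$$w(I)\le6\nu_0+\sum_{C\text{ non-solid}}(3+r_C)+\sum_{C\text{ host}}(\ell_C-2)+|\mathcal X|.$$

*Proof.* Delete the edges of all the subtrees $T_C$ from $T$, and call the remaining components *blocks*. An *item* at a node $u$ is a pair $(C,u)$ with $u\in T_C$. Its rate is $r_C$. Define

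$$j(C,u)=\min\{\deg_{T_C}(u),2\},\qquad \sigma(C,u)=\text{the largest rate of another item at }u,$$

where $\sigma(C,u)=0$ if there is no other item at $u$.

Every node of degree at most one within its block carries an item. Indeed, such a node is either incident to a deleted edge or is a leaf of $T$.

Consequently, a block with only one item $(C,u)$ consists of the node $u$ alone, and all edges at $u$ belong to $T_C$. Apply Lemma 4(2) to the far sides of these edges. The set $V_u\setminus C$ contains no active set, so it is empty. Thus $V_u\subsetneq C$, and $u$ cannot have degree one. We call such a block *void*.

**Assigning the weight to blocks.** Consider an edge of $T_C$. Its weight is zero if both ends lie in $C$. Otherwise its weight is at most the sum of $r_C+\sigma(C,u)$ over those ends that lie outside $C$, where $u$ is the node containing the end. No such end lies in a void block.

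For a non-void block $B$, put

$$W(B)=w(E(B))+\sum_{(C,u):\,u\in B}j(C,u)\big(r_C+\sigma(C,u)\big).$$

For a host $C$ we have $\sum_u\max\{\deg_{T_C}(u)-2,0\}=\ell_C-2$. Since $\sigma\le2$, it follows that

$$w(I)\le\sum_{B\text{ non-void}}W(B)+\sum_{C\text{ host}}(r_C+2)(\ell_C-2).\tag{7}$$

**Tokens.** Root $T$ at a leaf $u_0$, and choose an active set $C_0\subseteq V_{u_0}$. Each block has one *top item*. For the root block it is $(C_0,u_0)$. For any other block it is $(P,u)$, where $u$ is the highest node of the block and $T_P$ contains the edge above $u$.

For $K\ne C_0$, exactly one item of $K$ is not a top item, namely the one at the highest node of $T_K$. We say that $K$ is *anchored* in the block of this item, and we write $j_K$ for the item's $j$-value. Every non-void block has at least one anchored set. Put

$$\varphi(K)=\begin{cases}4&\text{if $K$ is solid,}\\(1+j_K)(1+r_K)&\text{otherwise.}\end{cases}$$

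> *Token distribution.* Each $K\ne C_0$ gives $\varphi(K)+2$ tokens to the block in which it is anchored.

Let $\Phi(B)$ be the number of tokens that $B$ receives.

**Claim 2.** *Let $B$ be a non-void block with top item $(P,u)$, and put $p=r_P$ and $j_0=j(P,u)$. Then $W(B)\le\Phi(B)$. If $j_0=1$, then one of the following also holds.*

1. *$W(B)\le\Phi(B)-(3-p)$.*
2. *$W(B)\le\Phi(B)-(3-2p)$, and the only set anchored in $B$ is a non-solid non-host $K$ with $K\to P$.*

*Proof of Claim 2.* Let $N$ be the set of nodes of $B$ that carry items. Let $\mu(v)$ be the largest rate of an item at $v$, and let $M=\max_{v\in N}\mu(v)$. All leaves of $B$ lie in $N$, so $\sum_{v\in N}\deg_B(v)\le2(|N|-1)$. Therefore

$$w(E(B))\le\sum_{v\in N}\deg_B(v)\,\mu(v)\le\sum_{v\in N\setminus\{u\}}(\mu(v)+M).\tag{8}$$

Designate a *first* item at each node of $N$. At $u$ this is the top item, and elsewhere it is an item of largest rate. We charge $W(B)-j_0p$ to the anchored sets as follows.

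- A first item $(K,v)$ with $v\ne u$ pays the term $r_K+M$ from (8), and also $j_Kr_K$.
- An item $(K,v)$ that is not first pays its own term $j_K(r_K+\sigma(K,v))$.
- If the term $j\sigma$ of a first item is non-zero, it is paid by an item of largest rate among the others at that node. That item pays at most twice its own rate for this.

A solid set has $j_K=0$, so it pays at most $4=\varphi(K)$. Now let $K$ be non-solid.

- If its item is first, it pays $(1+j_K)r_K+M$.
- If it pays under the third rule, then the first item at its node belongs to a host, and all rates at that node are at most $1$. So it pays at most $j_K(r_K+1)+2r_K\le\varphi(K)$.
- Otherwise it pays at most $j_K(r_K+M)$.

In all cases, $K$ pays at most $\varphi(K)+1$. It pays at most $\varphi(K)$ if it is solid or if $M\le1$. This settles the root block, where $j_0=0$.

Now let $B$ be another block, with $t$ anchored sets. Here $P$ is a host, so $p\le1$. If $M=2$, then some anchored set is solid. In either case at most $t-1$ sets pay the extra unit, and so

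$$W(B)\le j_0p+\Phi(B)-t-1.$$

This proves the claim unless $t=j_0=1$.

In that remaining case, let $K$ be the anchored set, and write $r=r_K$ and $j=j_K$. If the two items are at the same node, then $W(B)=(1+j)(p+r)$. Otherwise $B$ is a path between them, and $W(B)\le2p+(1+j)r$.

*Case 1: $j\ge1$.* Then $W(B)\le(1+j)(p+r)\le\varphi(K)-(1-p)=\Phi(B)-(3-p)$.

*Case 2: $K$ is solid.* Then $W(B)\le2p+2\le6-(3-p)=\Phi(B)-(3-p)$.

*Case 3: $j=0$ and $K$ is not solid.* Then $W(B)\le2p+r=\Phi(B)-(3-2p)$. Only one tree edge leaves $B$. So $\bigcup_{v\in B}V_v$ is a member of $\mathcal F$ that contains $K$, splits $P$, and meets no other active set. Hence $K\to P$.

This proves the claim. In Case 3 we call $K$ a *tip* of $P$.

**Summing up.** A solid set supplies at most $6$ tokens. A non-solid non-host $C$ supplies at most $3+r_C$.

Now let $C$ be a host, and write $p=r_C$, $j=j_C$ and $\ell=\ell_C$. The tree $T_C$ has $\ell-2+j$ leaves other than its highest node. Each of them carries the top item of a non-void block with $j_0=1$. We return the savings from Claim 2 in these blocks to $C$, and we charge $C$ for its term in (7). If $C$ has $\tau$ tips, its net contribution is at most

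$$(1+j)(1+p)+2+(p+2)(\ell-2)-(3-p)(\ell-2+j)+p\tau.$$

For $p=1$, this equals $4+(\ell-2)+\tau$. For $p=2/3$, the bound $\tau\le\ell-2+j$ shows that it is at most $\frac{11}3+(\ell-2)$. Taking $\mathcal X$ to be the family of tips of hosts of rate $1$ proves the lemma. ∎

### 4.4 Proof of Theorem 4

Assign the amount $3+r_C$ to each non-solid set $C$, and one more unit if $C\in\mathcal X$. No arc has both ends in $\mathcal X$, since the unique arc leaving a member of $\mathcal X$ enters a host. We compare the amount assigned to each group from Section 4.1 with $\frac92$ times its total rate.

- A singleton has no outgoing arc, so it is not in $\mathcal X$. It is assigned $4$.
- In a cycle, or in a star with one leaf, all rates are $1$ and at most half of the sets lie in $\mathcal X$. The average amount is at most $\frac92$.
- In a star with $m\ge2$ leaves, no leaf lies in $\mathcal X$, because the centre has rate $2/3$. If the centre is not in $\mathcal X$, the amount is $4m+\frac{11}3\le\frac92\big(m+\frac23\big)-\frac13$. If the centre is in $\mathcal X$, the excess is at most $\frac23$, and the centre is counted by $s$.

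Combining these bounds with Lemmas 5 and 6 and with (6), we obtain

$$w(I)\le\frac92\sum_{C\text{ non-solid}}r_C+6\nu_0+\nu_0+\frac23s\le\frac92\sum_{C\text{ non-solid}}r_C+9\nu_0=\frac92\sum_{C\in\mathcal C}r_C.$$

Lemma 1 completes the proof. ∎

# Appendix

## A Tightness of Theorem 1

In this section we prove Theorem 2.

**Integrality gap.** Let $h\ge1$ and $N=2^h$. For each $\sigma\in\{0,1\}^h$, take a path with vertices $(\sigma,0),\dots,(\sigma,N)$ and unit edge costs.

For a binary string $\tau$ of length $l\in\{0,\dots,h\}$, let $U_\tau$ be the union of the paths whose label begins with $\tau$. Let $A_\tau$ and $B_\tau$ consist of the vertices of $U_\tau$ whose position is an odd or an even multiple of $2^{h-l}$, respectively. Define

$$\mathcal F_\tau=\{S:A_\tau\subseteq S\subseteq U_\tau\setminus B_\tau\},\qquad\mathcal F=\bigcup_\tau\mathcal F_\tau.$$

To check pliability, take $S\in\mathcal F_\tau$ and $S'\in\mathcal F_{\tau'}$.

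- If $\tau=\tau'$, their union and intersection lie in $\mathcal F_\tau$.
- If neither string extends the other, the sets are disjoint. Their differences are then $S$ and $S'$.
- If $\tau'$ properly extends $\tau$, then $S'\subseteq U_\tau\setminus(A_\tau\cup B_\tau)$. So $S\cup S'$ and $S\setminus S'$ lie in $\mathcal F_\tau$.

The minimal members are the sets $A_\tau$. Thus $\nu=2^{h+1}-1$ and $n=N(N+1)$.

The vertices of $A_\tau\cup B_\tau$ divide the paths of $U_\tau$ into $N$ segments of length $2^{h-l}$. Each segment joins $A_\tau$ to $B_\tau$. Hence $x\equiv1/N$ is feasible, and $\mathrm{LP}\le N$.

An integral cover must contain a whole segment for each $\tau$. Otherwise the vertices that it connects to $A_\tau$ would form an uncovered member of $\mathcal F_\tau$. So, for each $l$, at least $2^l$ paths each contain at least $2^{h-l}$ chosen edges. The cost is therefore at least

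$$N+\sum_{l=0}^{h-1}2^l\big(2^{h-l}-2^{h-l-1}\big)=N\Big(1+\frac h2\Big).$$

The gap is at least $1+h/2$, which exceeds both $\frac12\log_2\nu$ and $\frac14\log_2n$.

**Hardness.** In Priority Steiner Tree, edges and terminals have priorities. Each terminal must be joined to a root using purchased edges of at least its own priority. By [5], this problem has no $o(\log\log n)$-approximation unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log\log n)})$.

Replace each edge $e=uv$ by an edge $u_ev_e$ of the same cost, on two new vertices. For a terminal $t$, let $L_t$ consist of the pairs $\{u,u_e\}$ and $\{v,v_e\}$ over all edges $e$ that $t$ may use. Let $\mathcal F_t$ consist of the sets that contain $t$, avoid the root, and split no pair in $L_t$. The covers of $\mathcal F=\bigcup_t\mathcal F_t$ correspond exactly to feasible solutions of the original instance.

Let $A\in\mathcal F_t$ and $B\in\mathcal F_{t'}$. We may assume that $L_t\subseteq L_{t'}$. Then $\mathcal F_t$ contains $A\cup B$, and also whichever of $A\cap B$ and $A\setminus B$ contains $t$. So $\mathcal F$ is pliable.

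To implement the oracle, compute the component of each terminal $t$ in the graph with edges $D\cup L_t$. The active sets are the minimal ones among those components that avoid the root. ∎

## B Tightness of the Crossing Density Bound

In this section we prove Theorem 3. Write $\rho=2j-1$, and fix $N\ge2$ and $\eta>0$. Take two vertices $z$ and $o$, and disjoint sets

$$U_i=\{t_i,a_i^1,b_i^1,a_i^2,\dots,b_i^{j-1},a_i^j\},\qquad i=1,\dots,N.$$

Let $C$ be the set of all $a$-vertices. The family $\mathcal F$ has three kinds of members:

- the *arm sets* $S$, with $t_i\in S\subseteq U_i$ for some $i$;
- the *central sets* $S$, with $C\subseteq S\subseteq\bigcup_iU_i$;
- the set $\{z\}$.

The sets of each arm are closed under union and intersection, and so are the central sets. For an arm set $A$ and a central set $B$, the union is central, and one of $A\cap B$ and $A\setminus B$ is an arm set. All other pairs of distinct members are disjoint. Hence $\mathcal F$ is pliable.

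**Crossing density.** Fix any $D$. No violated set crosses an active arm set, since this would produce a smaller violated arm set. There is at most one active central set, and only arm sets can cross it.

A laminar family contains at most $2j-1$ non-singleton sets from each arm, and singletons cross nothing. Every arm with a violated set has its own active set. The crossing density is therefore at most $\rho$.

**The run.** For each $i$, include a path through $U_i$ in the listed order, followed by $z$. Let the cost of a path edge be the number of sets among $\{t_1\},\dots,\{t_N\},C,\{z\}$ that it covers. Each path then costs $2j+2=\rho+3$.

Also join $o$ to every $t_i$, to $a_1^1$, and to $z$, at cost $1+\eta$ each. These $N+2$ edges form a cover.

In the WGMV algorithm, all path edges become tight when the initial dual variables reach $1$, and no edge is tight earlier. The path edges cover $\mathcal F$, so the dual grows no further. Each of them is the only path edge covering the corresponding prefix of its arm, so all are kept. The ratio is at least

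$$\frac{N(\rho+3)}{(N+2)(1+\eta)}.$$

Taking $N$ large and $\eta$ small gives the first statement. Taking $N=2$ and $j$ large gives the second. ∎

## C Tightness of Theorem 4 for Multi-Rate Algorithms

In this section we prove Theorem 5. Fix integers $M\gg b\ge1$, and let $k=2^{M+3}$. The capacitated graph is the path

$$v_0,\ Q_1,\ v_1,\ Q_2,\ \dots,\ Q_M,\ v_M,\ z,\qquad\text{where }Q_i=(q_i^0,\dots,q_i^{2b}).$$

The edge to the right of $v_{i-1}$ has capacity $2^i$. The edges inside $Q_i$ have capacity $k-2^i$. The edge $q_i^{2b}v_i$ has capacity $k-2^{i+1}$.

Put $A_0=\{v_0\}$ and $A_i=Q_i\cup\{v_i\}$. A small cut contains at most one edge of capacity greater than $k/2$. Since $\sum_{l<i}2^l<2^i$, the small sets that avoid $z$ are exactly the following:

- **(a)** non-empty unions of sets $A_i$;
- **(b)** a set $Q_i$, together with any of $A_0,\dots,A_{i-1}$;
- **(c)** a non-empty proper prefix of $Q_i$, together with $A_{i-1}$ and any of $A_0,\dots,A_{i-2}$.

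The active sets are $\{v_0\},Q_1,\dots,Q_M,\{z\}$. Let the rule give them rates with sum $R$, and define $w$ as in Section 4.3. We first find a minimal cover $I$, using arbitrary pairs of vertices as edges, with $w(I)\ge(\frac92-\varepsilon)R$.

Suppose that some rate is at least $5R/(M+1)$. Join one vertex of that active set to one vertex of every other active set. This is a minimal cover of weight at least $5R$. So we may assume that all rates are smaller.

Divide the integers into windows of length $2b+2$, with a uniformly random offset. For each window $\{a+1,\dots,h\}\subseteq\{1,\dots,M\}$ and each $t=1,\dots,b$, put $i=a+2t-1$ and take the five edges

$$q_i^0q_{i+1}^0,\qquad v_iq_{i+1}^1,\qquad q_{i+1}^1q_h^{2t-1},\qquad q_h^{2t-2}q_{i+1}^2,\qquad q_{i+1}^2q_h^{2t}.\tag{9}$$

For each such window, also take $q_{h-1}^0q_h^0$ and $q_h^{2b}z$. Finally, join $z$ to $v_0$, and to $q_i^0$ for every index $i$ outside these complete windows.

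These edges form a cover. They connect all the sets $A_i$ to $z$, which handles (a). Every $Q_i$ has an edge to a later $Q$-set or to $z$, which handles (b). For (c) there are three cases.

- Prefixes of a set $Q_{i+1}$ appearing in (9) are handled by the second or third edge.
- Prefixes of $Q_h$ are handled by the path from $q_h^0$ to $q_h^{2b}$ formed by the fourth and fifth edges.
- For every other index $l$, the set $A_{l-1}$ has an edge going beyond $A_l$.

Each edge in (9) is the only edge covering some small set. In order, these sets are

$$
\begin{gathered}
Q_i,\qquad A_i\cup\{q_{i+1}^0\},\qquad A_i\cup\{q_{i+1}^0,q_{i+1}^1\},\\
A_{a+1}\cup\dots\cup A_{i-1}\cup A_{h-1}\cup\{q_h^0,\dots,q_h^{2t-2}\},\\
A_{a+1}\cup\dots\cup A_{i+1}\cup A_{h-1}\cup\{q_h^0,\dots,q_h^{2t-1}\}.
\end{gathered}
$$

So every minimal subcover $I$ keeps all the edges in (9).

The five edges in (9) have nine incidences with active sets. All but $4b+4$ active sets lie in a complete window for every offset, and their position in it is uniform. Hence

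$$\mathbb E\,w(I)\ge\frac{9b}{2b+2}\Big(1-\frac{5(4b+4)}{M+1}\Big)R.$$

For large $b$ and much larger $M$, some offset gives $w(I)\ge(\frac92-\varepsilon)R$.

Now let $O$ consist of the path $v_0v_1\cdots v_Mz$ and all edges $q_i^0v_i$. This is a cover that is disjoint from $I$, and $w(O)=R$. Set $E=I\cup O$. Give each $e\in I$ the cost $w(e)>0$, and give each $e\in O$ the cost $w(e)+\eta$.

The first dual increase makes exactly the edges of $I$ tight. Since $I$ is a minimal cover, the dual grows no further and the algorithm returns $I$. The optimum is at most $R+\eta|O|$. Letting $\eta$ and $\varepsilon$ tend to zero proves the theorem. ∎
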